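\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Sharp Covariant Bounds on the Measurability of Distances\\
in $\kappa$-Minkowski Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}
{\bf ABSTRACT}
\end{center}

{\leftskip=0.6in \rightskip=0.6in
A distance involves two events, but a no-go theorem has obstructed a
covariant description of two events in timelike $\kappa$-Minkowski space.
I show that the obstruction disappears if their commutators, linear in the
coordinates, may also contain invariant operators, and that the algebra is
then unique. For events separated by a time $T$ and a distance $R$ it
implies a total variance of at least $\sqrt{T^2+R^2}/\kappa$, wherever
the origin is placed. It also implies an uncertainty of order
$(T/\kappa^2)^{1/3}$ in the two time coordinates alone. Both bounds have
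optimal leading constants, and averaging over many events weakens neither.
\par}

\vspace{1cm}

A theory that joins gravity to quantum mechanics is expected to limit the
accuracy with which a distance $L$ can be measured, and several arguments
suggest that the smallest error grows with $L$. K\'arolyh\'azy~\cite{karo}
and Ng and van Dam~\cite{ng} argued heuristically for an uncertainty of
order $(L L_P^2)^{1/3}$, where $L_P$ is the Planck length.
Amelino-Camelia~\cite{gac} proposed to obtain a bound from the timelike
$\kappa$-Minkowski relations~\cite{mr,zak}
\begin{equation}
[t,x^j]=i\lambda x^j ,\qquad [x^j,x^k]=0 ,\qquad \lambda\equiv 1/\kappa>0
\label{kmink}
\end{equation}
(I set $c=1$). He considered a light signal that leaves a clock, is
reflected by a mirror and returns. Adding the uncertainties in the time
and position of the detection, he estimated
\begin{equation}
\min[\delta L]\sim\sqrt{\lambda L} .
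\label{old}
\end{equation}
A version based on a deformed phase space followed in Ref.~\cite{aln}.

As Ref.~\cite{gac} cautioned, the step from (\ref{kmink}) to (\ref{old})
needs justification. The uncertainty relation that follows from
(\ref{kmink}) contains the distance of one event from the origin, and
later work~\cite{dp,aar,lmmp} showed that events at the spatial origin can
be arbitrarily sharp. With the clock at the origin, (\ref{kmink})
therefore restricts neither the emission nor the detection. A square-root
uncertainty in times of flight has recently been computed for coherent
states on a noncommutative space of worldlines~\cite{gpp}, but its minimum
carries a factor that vanishes at the speed of light.

What is needed is an algebra for several events. Commuting copies of
(\ref{kmink}) are not $\kappa$-Poincar\'e covariant. Lizzi and
Mercati~\cite{lm} showed that covariant cross commutators, linear in the
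coordinates, satisfy the Jacobi identities only for the {\it lightlike}
deformation. Hersent and Mercati~\cite{hm} have found that another
candidate for the timelike case is not covariant either.

In this Letter I construct a covariant algebra for any number of events in
the timelike case, under a hypothesis that makes it unique, and I derive
its measurability bounds. Let $x_a^\mu=(t_a,\mathbf x_a)$, let $\delta$
denote the standard deviation, and label two events so that
$T=\langle t_2-t_1\rangle\ge0$. Put
$\mathbf R=\langle\mathbf x_2-\mathbf x_1\rangle$ and $R=|\mathbf R|$.
The first result is that every state obeys
\begin{equation}
V\equiv\sum_{a=1}^2\sum_{\mu=0}^3(\delta x_a^\mu)^2\ \ge\ \lambda D ,
\qquad D\equiv\sqrt{T^2+R^2} ,
\label{A}
\end{equation}
and that for every $T$ and $\mathbf R$ some state has
$V\le\lambda D+\lambda^2$. The second result concerns the time coordinates
alone, whatever the uncertainty in position:
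\begin{align}
(\delta t_1)^2+(\delta t_2)^2&\ \ge\ 2^{1/3}\omega\,(\lambda^2T)^{2/3}
-6\lambda^2 ,\label{B}\\
\left[(\delta t_1)^2+3\lambda^2\right]\delta(t_2-t_1)&\ \ge\
2(\omega/3)^{3/2}\,\lambda^2T .\label{C}
\end{align}
The coefficients $2^{1/3}\omega$ and $2(\omega/3)^{3/2}$ cannot be
increased. Here $\omega$ is the minimum over $\gamma\in\mathbb R$ of the
lowest eigenvalue of Montgomery's operator~\cite{mont}
\begin{equation}
-\frac{d^2}{ds^2}+\Big(\frac{s^2}{2}-\gamma\Big)^2 .
\label{mont}
\end{equation}
The minimum is attained and positive, and its known numerical value is
$\omega\approx0.57$~\cite{hp}. For the inequalities I need only
$\omega\le\frac38 4^{1/3}<\frac35$, which a Gaussian trial function gives.

\medskip

I begin with the algebra. Write $\{A,B\}=[A,B]/(i\lambda)$,
$\eta={\rm diag}(+,-,-,-)$ and $n^\mu=\delta^\mu_0$. The
$\kappa$-Poincar\'e group ${\cal P}_\kappa$~\cite{mr,zak,lm} is generated
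by the commuting entries of a Lorentz matrix $\Lambda$ and by translations
$a^\mu$, with
\begin{equation}
\begin{split}
\{a^\mu,a^\nu\}&=n^\mu a^\nu-n^\nu a^\mu ,\\
\{a^\rho,\Lambda^\mu{}_\nu\}&=(\Lambda^\mu{}_0-n^\mu)\Lambda^\rho{}_\nu
+(\Lambda^0{}_\nu-n_\nu)\eta^{\mu\rho} .
\end{split}
\label{group}
\end{equation}
It is a free module over the functions of $\Lambda$, with the ordered
monomials in $a$ as a basis. Let Hermitian coordinates $x_a^\mu$,
$a=1,\dots,N$, belong to a $*$-algebra ${\cal B}$. I make three
assumptions.
\begin{itemize}
\item[(i)] Each $x_a$ satisfies (\ref{kmink}).
\item[(ii)] There is a coaction
$\Phi:{\cal B}\to{\cal P}_\kappa\otimes{\cal B}$ which is a
$*$-homomorphism, with
$\Phi(x_a^\mu)=x_a'^\mu\equiv\Lambda^\mu{}_\nu\otimes x_a^\nu+a^\mu\otimes1$.
\item[(iii)] Each $[x_a^\mu,x_b^\nu]$ is a linear combination of
coordinates plus an invariant element $I$, that is, one with
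$\Phi(I)=1\otimes I$.
\end{itemize}
The ansatz of Ref.~\cite{lm} is the case in which the $I$ are numbers. I
now show that these assumptions fix all the commutators.

Consider the expression found in Ref.~\cite{lm},
\[
G^{\mu\nu}(x_a,x_b)=n^\mu x_a^\nu-n^\nu x_b^\mu+\eta^{\mu\nu}(t_b-t_a) ,
\]
and define $K^{\mu\nu}_{ab}=\{x_a^\mu,x_b^\nu\}-G^{\mu\nu}(x_a,x_b)$.
Omitting tensor signs,
\[
\{x_a'^\mu,x_b'^\nu\}=\Lambda^\mu{}_\alpha\Lambda^\nu{}_\beta
\{x_a^\alpha,x_b^\beta\}-\{a^\nu,\Lambda^\mu{}_\alpha\}x_a^\alpha
+\{a^\mu,\Lambda^\nu{}_\beta\}x_b^\beta+\{a^\mu,a^\nu\} .
\]
By (\ref{group}) the last three terms add up to
$G^{\mu\nu}(x_a',x_b')-\Lambda^\mu{}_\alpha\Lambda^\nu{}_\beta
G^{\alpha\beta}(x_a,x_b)$. Hence $K$ transforms as a tensor:
\begin{equation}
K'^{\mu\nu}_{ab}=\Lambda^\mu{}_\alpha\Lambda^\nu{}_\beta\otimes
K^{\alpha\beta}_{ab} .
\label{tensor}
\end{equation}
For fixed $a,b$, assumption (iii) gives
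$K^{\mu\nu}=\sum_c C^{\mu\nu}_{c\rho}x_c^\rho+I^{\mu\nu}$ with constant $C$.
Apply $\Phi$ and keep the terms free of translations. For every Lorentz
matrix one obtains
\[
\Lambda^\mu{}_\alpha\Lambda^\nu{}_\beta K^{\alpha\beta}
=\sum_c C^{\mu\nu}_{c\rho}\Lambda^\rho{}_\sigma x_c^\sigma+I^{\mu\nu} .
\]
The traceless part of the left side contains only matrix elements of the
symmetric traceless and antisymmetric tensor representations. The right
side contains only those of the vector and trivial representations. Matrix
elements of inequivalent irreducible representations are linearly
independent, so the traceless part of $K$ vanishes.

Thus $K_{ab}^{\mu\nu}=-\eta^{\mu\nu}\tau_{ab}$, where
$\tau_{ab}=-\tau_{ba}$ is Hermitian, and invariant by (\ref{tensor}). With
$y_{ab}=x_b-x_a$ and $u_{ab}=y^0_{ab}-\tau_{ab}$, this means
\begin{equation}
\{t_a,t_b\}=-\tau_{ab} ,\qquad \{t_a,x_b^j\}=x_a^j ,\qquad
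\{x_a^j,x_b^k\}=-\delta^{jk}u_{ab} .
\label{xx}
\end{equation}
The Jacobi identities determine the rest. Write
$u_{ab}=-\{x_a^k,x_b^k\}$, with no sum. Bracketing with $x_c^j$, $j\ne k$,
and with $t_c$ gives
\[
\{x_c^j,u_{ab}\}=0 ,\qquad \{t_c,u_{ab}\}=u_{ac}+u_{cb} .
\]
Directly from (\ref{xx}), $\{x_c^j,y^0_{ab}\}=-y^j_{ab}$ and
$\{t_c,y^0_{ab}\}=-\tau_{ac}-\tau_{cb}$. Subtracting gives the first of
the relations
\begin{equation}
\{x_c^\mu,\tau_{ab}\}=-y_{ab}^\mu ,\qquad
\{\tau_{ab},\tau_{cd}\}=\tau_{ac}-\tau_{ad}-\tau_{bc}+\tau_{bd} ,
\label{xtau}
\end{equation}
and the second follows on inserting $\tau_{ab}=-\{t_a,t_b\}$. If
$\tau_{ab}$ is a number, (\ref{xtau}) forces the two events to coincide.
This is the no-go theorem of Ref.~\cite{lm}.

To see that (\ref{xx}) and (\ref{xtau}) are consistent, I embed them in a
central extension of the five-dimensional lightlike algebra. Take
independent generators $z_a^A=(x_a^\mu,\theta_a)$ and central generators
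$c_{ab}=-c_{ba}$. Use the metric ${\rm diag}(+,-,-,-,-)$ and the null
vector $\ell=(1,0,0,0,1)$, and set
\[
\{z_a^A,z_b^B\}=\ell^Az_a^B-\ell^Bz_b^A+\eta^{AB}u_{ab} ,\qquad
u_{ab}=\ell\cdot(z_b-z_a)-c_{ab} .
\]
Since $\ell\cdot\ell=0$, one has $\{z_c^C,u_{ab}\}=\ell^C(u_{cb}-u_{ca})$,
and so
\begin{align*}
\{z_c^C,\{z_a^A,z_b^B\}\}={}&\ell^A\ell^B(z_b-z_a)^C+\ell^A\ell^Cz_c^B
-\ell^B\ell^Cz_c^A\\
&+\ell^A\eta^{BC}u_{ca}-\ell^B\eta^{AC}u_{cb}
+\ell^C\eta^{AB}(u_{cb}-u_{ca}) .
\end{align*}
Each line has vanishing cyclic sum, so this is a Lie algebra. The elements
$x_a^\mu$ and $\tau_{ab}=\theta_b-\theta_a+c_{ab}$, $a<b$, are linearly
independent and obey (\ref{xx}) and (\ref{xtau}). They span a Lie algebra
$\mathfrak g_N$ of dimension $4N+N(N-1)/2$.

The map $x_a\mapsto x_a'$, $\tau_{ab}\mapsto1\otimes\tau_{ab}$ preserves
(\ref{xx}) because of (\ref{tensor}). It preserves (\ref{xtau}) because
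$y_{ab}'=\Lambda\otimes y_{ab}$. It therefore extends to a coaction, and I
conclude that {\it the enveloping algebra of $\mathfrak g_N$ satisfies
(i)--(iii), and in any algebra satisfying (i)--(iii) the coordinates
generate a quotient of it.} Nothing has been adjoined to the coordinates,
since $\tau_{ab}$ is the commutator of two of them.

For two events write $y=y_{12}$, $\tau=\tau_{12}$, $u=y^0-\tau$ and
$X=(x_1+x_2)/2$. Let $\xi$ be any one of $x_1$, $x_2$, $X$. Then $\xi$
obeys (\ref{kmink}), the five operators $y^\mu,\tau$ commute, and
\begin{equation}
\begin{aligned}
\{\xi^0,y^0\}&=-\tau ,&\{\xi^0,y^k\}&=0 ,&\{\xi^0,\tau\}&=-y^0 ,\\
\{\xi^j,y^0\}&=-y^j ,&\{\xi^j,y^k\}&=-\delta^{jk}u ,&\{\xi^j,\tau\}&=-y^j .
\end{aligned}
\label{two}
\end{equation}
These relations define $\mathfrak g_2$.\footnote{They have the form of
Sitarz's five-dimensional differential calculus~\cite{sitarz}, with $y$ in
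place of $dx$ and $\tau$ in place of the fifth one-form. That form was
interpreted as the differential of an extra variable in Ref.~\cite{azc}.}
The invariant $y\cdot y-\tau^2$ is central, and where it vanishes $|\tau|$
is the proper time between the events. When $c_{ab}=0$ the $\tau_{ab}$ add
along a chain of events. This suggests reading $\tau$ as the proper time
of the signal joining the events, so that $\langle\tau\rangle=0$ describes
a light probe. The bounds (\ref{A})--(\ref{C}) do not depend on this
reading.

\medskip

I now turn to the measurement of distances. By a state I mean a smooth
unit vector $\psi$ in a unitary representation of the simply connected
group of $\mathfrak g_N$. The representation may be reducible, so mixtures
and entanglement with other systems are allowed.

The parallelogram law gives
$V=\sum_\mu[2(\delta X^\mu)^2+\frac12(\delta y^\mu)^2]$, and Robertson's
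inequality gives
\begin{equation}
2(\delta A)^2+\tfrac12(\delta B)^2\ge2\,\delta A\,\delta B
\ge\lambda|\langle\{A,B\}\rangle| .
\label{rob}
\end{equation}
Put the third axis along $\mathbf R$, and write $T=D\cos\vartheta$,
$R=D\sin\vartheta$. The operators
\[
\tilde y^0=y^0\cos\vartheta-y^3\sin\vartheta ,\qquad
\tilde y^3=y^0\sin\vartheta+y^3\cos\vartheta
\]
have the same total variance as $y^0$ and $y^3$. By (\ref{two}),
\[
\langle\{X^0,\tilde y^0\}\rangle+\langle\{X^3,\tilde y^3\}\rangle
=-\langle\tau\rangle\cos\vartheta-R\sin\vartheta
-(T-\langle\tau\rangle)\cos\vartheta=-D .
\]
The unknown $\langle\tau\rangle$ has cancelled, so the time and
longitudinal coordinates alone contribute at least $\lambda D$ to $V$.
Applying (\ref{rob}) also to $(X^1,y^1)$ and $(X^2,y^2)$, I obtain
\begin{equation}
V\ \ge\ \lambda\left(D+2\,|T-\langle\tau\rangle|\right) ,
\label{Aplus}
\end{equation}
which contains (\ref{A}).

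To see that (\ref{A}) is sharp, represent (\ref{two}) on
$L^2(\mathbb R,ds)$ by
\[
y^0=\tau=s ,\quad \mathbf y=\mathbf R ,\quad
X^0=-i\lambda(s\partial_s+\tfrac12) ,\quad
\mathbf X=-i\lambda\mathbf R\,\partial_s .
\]
These operators generate phases and affine maps of the line, so the
representation exponentiates. If $\psi$ is real and $|\psi|^2$ is a
Gaussian of mean $T$ and variance $\sigma^2$, then
\[
(\delta X^0)^2=\lambda^2\Big(\frac{T^2}{4\sigma^2}+\frac12\Big) ,\qquad
\sum_j(\delta X^j)^2=\frac{\lambda^2R^2}{4\sigma^2} ,\qquad
(\delta y^0)^2=\sigma^2 .
\]
The choice $\sigma^2=\lambda D$ gives $V=\lambda D+\lambda^2$. For $D=0$
the trivial representation gives $V=0$.

In the clock-and-mirror procedure the emission and the detection have
$T=2L$ and $R=0$. Hence $V\ge2\lambda L$, which establishes (\ref{old})
even for a clock at the origin. For a light probe, (\ref{Aplus}) raises
this to $V\ge6\lambda L$. For the emission and the reflection, where
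$T=R=L$, it gives $V\ge(2+\sqrt2)\lambda L$. I show below that these last
two constants are optimal too.

The proof of (\ref{Aplus}) used only the commutators and positivity. It
therefore applies to the $x_a'$ in any positive normalized functional on
${\cal P}_\kappa\otimes{\cal B}$, that is, to every quantum observer.
Moreover,
\[
|\langle y\cdot y\rangle|\le D^2+\sum_\mu(\delta y^\mu)^2
\le V^2/\lambda^2+2V ,
\]
so all observers find
$V\ge\lambda\big(\sqrt{|\langle y\cdot y\rangle|+\lambda^2}-\lambda\big)$,
a bound that involves only the invariant interval.

The noise added by an apparatus obeys the same bound, by the argument of
Arthurs and Goodman~\cite{ag}. Describe an unbiased joint measurement of
the eight coordinates $x_i$ by an isometry $J$ and commuting pointers
$Q_i$, with $J^\dagger Q_iJ=x_i$ on smooth vectors. The noise vectors
$e_i=(Q_iJ-Jx_i)\psi$ satisfy
\[
\langle e_i,e_j\rangle=\langle Q_iJ\psi,Q_jJ\psi\rangle
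-\langle x_i\psi,x_j\psi\rangle ,
\]
where the first term is real. Thus
$\|e_i\|\,\|e_j\|\ge\frac12|\langle[x_i,x_j]\rangle|$, and likewise for
real linear combinations. The proof of (\ref{A}) then gives
$\sum_i\|e_i\|^2\ge\lambda D$. Since
$(\delta Q_i)^2=(\delta x_i)^2+\|e_i\|^2$, the readings have total
variance at least $2\lambda D$.

\medskip

A clock, however, records only times, and one might hope to make $t_1$ and
$t_2$ sharp by giving up the positions. Robertson's inequality yields
$\delta t_1\,\delta t_2\ge\lambda|\langle\tau\rangle|/2$, which says
nothing for a light probe. But (\ref{two}) shows that $\xi^0$ acts on
$(y^0,\tau)$ as a boost, and this gives a further restriction.

It rests on the following one-dimensional estimate. {\it Let $Y(p)$ be any
real solution of $Y''=Y$, and let $\Theta\ge0$. Then every compactly
supported $f\in H^1(\mathbb R)$ satisfies}
\begin{equation}
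\int\left(|f'|^2+(Y-\Theta)^2|f|^2\right)dp\ \ge\
(\omega\,\Theta^{2/3}-3)\int|f|^2dp .
\label{lemma}
\end{equation}
To prove it, normalize $f$ and set $E=\Theta^{2/3}$. For $E\le4$ the right
side is negative, so let $E>4$. Put $Z=Y'$. The quantity $M=Y^2-Z^2$ is
constant, and I distinguish two cases.

Suppose first that $M>E^3-4E^2$. After a shift of $p$,
$Y=\pm\sqrt M\cosh p$. With the minus sign $(Y-\Theta)^2\ge E^3$, which
suffices. With the plus sign set
\[
z=2\sinh(p/2) ,\qquad h=\sqrt{\cosh(p/2)} ,\qquad f(p)=h(p)\,g(z) .
\]
Then $\int|g|^2dz=1$ and $Y=\sqrt M\,(1+z^2/2)$. Since $h\ge1$ and
$h''/h=\frac18-\frac1{16}\tanh^2(p/2)$, an integration by parts gives
\[
\int|f'|^2dp=\int h^4|\partial_zg|^2dz-\int\frac{h''}{h}|f|^2dp
\ge\int|\partial_zg|^2dz-\frac18 .
\]
In the variable $s=M^{1/6}z$, the operator
$-\partial_z^2+(Y-\Theta)^2$ is $M^{1/3}$ times an operator of the form
(\ref{mont}). The left side of (\ref{lemma}) is thus at least
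$\omega M^{1/3}-\frac18$. Finally $M^{1/3}\ge E(1-4/E)^{1/3}\ge E-4$ and
$4\omega+\frac18<3$.

Suppose next that $M\le E^3-4E^2$. Put $B=Y-\Theta$, $F=B\tanh(Z/E)$ and
$\zeta=|Z|/E$. Expanding $\int|f'+Ff|^2dp\ge0$ shows that the left side of
(\ref{lemma}) is at least the infimum of
\[
W=B^2+F'-F^2=E\,\zeta\tanh\zeta+\frac{B(B+Y/E)}{\cosh^2\zeta} .
\]
The numerator $B(B+Y/E)$ is nonnegative if $B\ge0$. If $B<0$, then
$Y/E<\sqrt E$ and
\begin{equation}
B(B+Y/E)\ge|B|\,(|B|-\sqrt E)\ge-E/4 .
\label{num}
\end{equation}
Where $\zeta\ge1$ it follows that
$W/E\ge\tanh1-(4\cosh^21)^{-1}>\frac35$. Where $\zeta<1$ one has
$Y^2=M+Z^2<\Theta^2-3E^2$, and so
\[
2\Theta(\Theta-Y)\ge\Theta^2-Y^2>3E^2 .
\]
This means $B<-\frac32\sqrt E$, and the first inequality in (\ref{num})
makes the numerator at least $\frac34E$. Hence
$W/E\ge\tanh^2\zeta+\frac34(1-\tanh^2\zeta)\ge\frac34$. In both regions
$W\ge\omega E$, and (\ref{lemma}) is proved.

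Now take any state $\psi$, and let
$U(p)=\exp[ip(\xi^0-\langle\xi^0\rangle)/\lambda]$. By (\ref{two}),
\[
U(p)\,y^0\,U(p)^{-1}=y^0\cosh p+\tau\sinh p\equiv y^0(p) .
\]
For a real normalized $f\in C_c^\infty(\mathbb R)$, the vector-valued
function $\Psi(p)=f(p)U(p)\psi$ has $\int\|\Psi\|^2dp=1$ and
\[
\int\|\Psi'\|^2dp=\|f'\|^2+\frac{(\delta\xi^0)^2}{\lambda^2} ,\qquad
\int\|(y^0(p)-T)\Psi(p)\|^2dp=(\delta y^0)^2 .
\]
The operators $y^0$ and $\tau$ generate an abelian subgroup, so the
spectral theorem represents both as multiplication operators on one
measure space. At almost every point of that space $\Psi$ is a scalar
$H^1$ function of $p$ with compact support. For any $k>0$, apply
(\ref{lemma}) to it with $Y=ky^0(p)/\lambda$ and $\Theta=kT/\lambda$, and
integrate over the space. Widening $f$ so that $\|f'\|\to0$, I find
\begin{equation}
(\delta\xi^0)^2+k^2(\delta y^0)^2\ \ge\
\omega\,(k\lambda^2T)^{2/3}-3\lambda^2 .
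\label{master}
\end{equation}

Taking $\xi=X$ and $k=\frac12$ gives (\ref{B}). For $T>0$, letting
$k\to\infty$ shows that $\delta y^0\ne0$. Taking $\xi=x_1$ and
$k^2=[(\delta t_1)^2+3\lambda^2]/[2(\delta y^0)^2]$ then gives (\ref{C}).
For the distance $(t_2-t_1)/2$ obtained from the clock, with mean $L$ and
standard deviation $\delta L$, this reads
\begin{equation}
\frac{\delta L}{L}\ \ge\
\frac{2(\omega/3)^{3/2}\lambda^2}{(\delta t_1)^2+3\lambda^2} .
\label{radar}
\end{equation}
If the emission time is fixed to within $\lambda$, the uncertainty in the
distance is thus a finite fraction of the distance itself.

It remains to show that the constants are optimal. With $w=y^0+\tau$ and
real parameters $u_0,w_0$, the relations (\ref{two}) are represented on
$L^2(\mathbb R^4,dp\,d^3q)$ by
\begin{gather*}
\xi^0=i\lambda\partial_p ,\qquad \xi^j=-i\lambda e^p\partial_{q_j} ,\\
u=u_0e^p ,\qquad \mathbf y=\mathbf R+u_0\mathbf q ,\qquad
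w=e^{-p}(w_0+2\mathbf R\cdot\mathbf q+u_0\mathbf q^2) .
\end{gather*}
The flows of the $\xi^\mu$ are complete and preserve the measure, so this
representation also exponentiates. Fix $k$, assume $R\le T$, and let
$\epsilon=(\lambda/kT)^{1/3}\to0$. Take
\[
\psi=\epsilon^{-1/2}\varphi(p/\epsilon)\,\chi(\mathbf q) .
\]
Here $\varphi(s)$ is real, even, normalized, smooth and compactly
supported. The function $\chi$ is real, and $\chi^2$ is a centered
Gaussian with variances $\sigma_3^2=\lambda/D$ and
$\sigma_1^2=\sigma_2^2=\lambda/T$.

Choose $u_0$ and $w_0$ so that $\langle u\rangle=\langle w\rangle=T$. Then
$u_0=T(1+O(\epsilon^2))$ and $w_0=u_0+O(\lambda)$, while
$\langle y\rangle=(T,\mathbf R)$ and $\langle\tau\rangle=0$ exactly. One
finds
\[
\delta\xi^0=\frac{\lambda\|\varphi'\|}{\epsilon} ,\qquad
\delta\xi^j=\frac{\lambda}{2\sigma_j}(1+O(\epsilon^2)) ,\qquad
\delta y^j=u_0\sigma_j .
\]
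Also $y^0=u_0+\frac12Tp^2+\mathbf R\cdot\mathbf q$, up to a term whose
root mean square is $O(\lambda+\epsilon R\sqrt{\lambda/T})$.

Both $\lambda/\epsilon$ and $T\epsilon^2$ are $o(\sqrt{\lambda T})$. For
$\xi=X$ the variances therefore add up to $V=\lambda(D+2T)(1+o(1))$, which
saturates (\ref{Aplus}) for a light probe. When $R=0$ one has
$\delta y^0=T\epsilon^2(\Sigma+o(1))$, where $\Sigma$ is the standard
deviation of $s^2/2$ in the distribution $\varphi^2$. Hence
\begin{align*}
(\delta\xi^0)^2+k^2(\delta y^0)^2&=(k\lambda^2T)^{2/3}
\left(\|\varphi'\|^2+\Sigma^2+o(1)\right) ,\\
(\delta\xi^0)^2\,\delta y^0&=\lambda^2T
\left(\|\varphi'\|^2\,\Sigma+o(1)\right) .
\end{align*}
Let $\varphi$ approach the ground state of (\ref{mont}) at the optimal
$\gamma$, which is real and even. That state minimizes
$\|\varphi'\|^2+\Sigma^2$, with value $\omega$, and stationarity under
dilations gives $\|\varphi'\|^2=2\omega/3$ and $\Sigma^2=\omega/3$. The
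choices $\xi=X$, $k=\frac12$ and $\xi=x_1$ then reproduce the constants in
(\ref{B}) and (\ref{C}). These states have the geometry of the
clock-and-mirror procedure with a light probe.

\medskip

The bounds cannot be evaded by repeating the measurement or by using large
bodies. Let $r_a$ and $r_a'$ be two sets of real weights, each summing to
one. By (\ref{xx}) and (\ref{xtau}), the averages $\sum r_ax_a$ and
$\sum r_a'x_a$ satisfy the relations of $\mathfrak g_2$, with the same
$\lambda$ and with $\tau=\sum r_ar_b'\tau_{ab}$. All the bounds therefore
hold unchanged for centers of mass and for averages over many runs. For
commuting copies of (\ref{kmink}), by contrast, averaging $N$ events
replaces $\lambda$ by $\lambda/N$~\cite{macro}. That the center of mass of
a covariant system keeps the one-event commutators was noticed in
Ref.~\cite{lm} for the lightlike case.

These results are kinematical: they constrain the states of two events and
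include no dynamics for the probe or the clock. They also place no bound
on the separation $y$ taken by itself. Its components commute, as in the
lightlike case~\cite{lm}, and can be made sharp by delocalizing the pair.
What is bounded is the accuracy with which the two ends of an interval are
located, which is also the quantity estimated in Ref.~\cite{gac}, and the
accuracy of the interval once one end is located. In particular, no
prediction of noise in an interferometer follows without a model of the
apparatus.

Assumption (iii) cannot simply be dropped. Take two commuting copies
$\hat x_1,\hat x_2$ of (\ref{kmink}), adjoin a copy of ${\cal P}_\kappa$,
and set $x_a=\Lambda\hat x_a+a$. The coproduct makes this algebra satisfy
(i) and (ii). Yet the counit, combined with numerical values of the
$\hat t_a$ and $\hat{\mathbf x}_a=0$, gives $V=0$ for any $T$. There the
traceless part of $K$ records the frame in which the copies commute, and
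assumption (iii) excludes such a tensor. I have not classified nonlinear
cross commutators. Nor is the enveloping algebra of $\mathfrak g_N$ a
braided tensor product in the usual sense, since the $\tau_{ab}$ make it
larger than $N$ copies of (\ref{kmink}).

Within these limits, the square-root law of Ref.~\cite{gac} and the
cube-root law of Refs.~\cite{karo,ng} follow from the same commutators.
The first governs the location of two events in space and time, and the
second governs their times alone. It would be interesting to learn whether
$\mathfrak g_N$ can also carry the correlation functions of a field theory
on timelike $\kappa$-Minkowski space, with the $\tau_{ab}$ as proper-time
parameters.

\end{document}
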